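# An isoperimetric inequality for foams with few faces, and the number of faces in Kelvin's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the area of a foam from below in terms of the number of its faces, with no assumption on the shape of the cells. If every cell of a periodic partition of $\mathbb R^n$ into unit volumes has at most $N$ neighbors, then the mean area of a cell is at least $(1-o(1))\,(1-(N+1)^{-2/n})^{-1/2}$ times that of the ball. For $N\ge n^2$ we deduce that the least area of such a foam has order $\max\{\sqrt n,\,n/\sqrt{\log N}\}$, so curved faces gain at most a constant factor over flat ones. We also deduce that optimal and nearly optimal foams in Kelvin's problem have at least $2^{n/2-o(n)}$ faces per cell on average. This is the growth rate of Coxeter's ideal regular cell, and it is sharp among foams whose area is $\sqrt2+o(1)$ times that of the ball.

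## 1. Introduction

### 1.1. Overview

Kelvin's problem [Th] asks for a partition of $\mathbb R^n$ into cells of unit volume with the least mean surface area. A companion question is how many faces the cells of a good partition must have. In the plane the hexagonal honeycomb is optimal [H]. In $\mathbb R^3$, Kelvin's foam has $14$ faces per cell, and the better foam of Weaire and Phelan [WP] has $13.5$ on average. Kusner [Ku] proved that a periodic foam in $\mathbb R^3$ with minimal faces obeying Plateau's laws has at least $13.39$.

In high dimension the familiar examples lie far apart. The cube has $2n$ faces and area $2n$. The Voronoi cell of a random lattice has area of order $\sqrt n$, like the ball, but it has exponentially many faces. Can a foam have both small area and few faces?

For convex cells the answer is no, simply because a convex polytope with few facets has large area. This reason disappears once faces may bend, as they do in the best known foams: a cell with a single neighbor can be a perfect ball. Any obstruction must therefore involve many cells at once.

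Here we prove that such an obstruction exists. Let $\omega_n$ be the volume of the unit ball, and let $\beta_n=n\omega_n^{1/n}\sim\sqrt{2\pi e n}$ be the area of a ball of volume one. If each cell of a periodic foam has at most $N$ neighbors, then the mean area $\mathcal A$ of a cell satisfies
$$
\mathcal A\ \ge\ \Big(\frac{2}{n+2}\Big)^{1/n}\,\frac{\beta_n}{\sqrt{1-(N+1)^{-2/n}}}\,. \tag{1.1}
$$
The cells are arbitrary sets of finite perimeter, and no equilibrium condition is imposed. We show that (1.1) is sharp up to an absolute constant for all $N\ge n^2$, and asymptotically sharp for $N=2^{n/2+o(n)}$.

### 1.2. Coxeter's cell, convex cells, and spherical cubes

The faces of an equilibrium foam meet at angles of $2\pi/3$. Following Coxeter [C1], one may imagine a foam whose cells are regular polytopes with this dihedral angle. No such polytope exists for $n\ge3$, but its number of facets can be computed formally. The result is the simplex bound for the kissing number [C2]. It equals $6$ for $n=2$ and $13.397\ldots$ for $n=3$, and for large $n$ it is $2^{n/2}$ up to a power of $n$. Kusner's theorem turns this count into an inequality for $n=3$ by means of the Gauss–Bonnet formula. Theorem 1.2 below does so on the exponential scale for large $n$, assuming near-minimality in place of equilibrium.

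For a single convex polytope of unit volume with $N$ facets, Ball, Böröczky and Naor [BBN] showed that the least area has order $\max\{\sqrt n,\ n/\sqrt{1+\log(N/n)}\}$. This is the closest earlier result that we know. For cells of arbitrary shape, we are not aware of an earlier lower bound in high dimension that takes the number of faces into account.

Tiles of small area have been studied extensively. Kindler, O'Donnell, Rao and Wigderson [KORW] constructed non-convex "spherical cubes" of area at most $4\pi\sqrt n$ that tile by $\mathbb Z^n$; see also [AK]. Convex tiles are studied in [NR, NS]. Braverman and Minzer [BM] showed that a constraint of a different kind, invariance under permutations of the coordinates, forces area of order at least $n/\sqrt{\log n}$.

### 1.3. Clusters, foams, and their faces

Throughout, $n\ge2$. We write $|E|$, $P(E)$, $\partial^*E$ and $\nu_E$ for the volume, perimeter, reduced boundary and outer normal of $E$.

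A **cluster** is a finite family $\mathcal E=\{E_i\}$ of disjoint sets of finite perimeter with $0<|E_i|<\infty$. For $i\neq j$ we set
$$
\Sigma_{ij}=\partial^*E_i\cap\partial^*E_j,\qquad a_{ij}=\mathcal H^{n-1}(\Sigma_{ij}),\qquad a_i=\sum_{j\ne i}a_{ij}.
$$
If $a_{ij}>0$, the cells $E_i$ and $E_j$ are **neighbors** and $\Sigma_{ij}$ is a **face**. A face is counted once even if it has several components. We write $N_i$ for the number of neighbors of $E_i$. The inner and exposed areas of the cluster are
$$
P_{\rm in}=\sum_i a_i,\qquad P_{\rm ex}=\sum_iP(E_i)-P_{\rm in}.
$$

The **effective number of faces** $\mathcal N$ is defined by
$$
\mathcal N^{-1/n}=\frac1{P_{\rm in}}\sum_{i,j:\ a_{ij}>0}a_{ij}\Big(\frac{a_{ij}}{a_i}\Big)^{1/n}, \tag{1.2}
$$
with $\mathcal N=1$ if $P_{\rm in}=0$. When $P_{\rm in}>0$, the convexity of $x^{1+1/n}$ gives
$$
1\le\mathcal N\le\max_iN_i. \tag{1.3}
$$
Unlike $N_i$, the number $\mathcal N$ is hardly affected by adding many faces of negligible total area.

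A **periodic foam** $\mathcal F$ consists of a lattice $\Lambda$ and sets $E_1,\dots,E_M$ of unit volume and finite perimeter whose translates by $\Lambda$ partition $\mathbb R^n$ up to null sets. Its mean area and mean number of faces are
$$
\mathcal A(\mathcal F)=\frac1M\sum_{i=1}^MP(E_i),\qquad \overline N(\mathcal F)=\frac1M\sum_{i=1}^MN_i\in[1,\infty].
$$
We define $\mathcal N(\mathcal F)$ by (1.2), where $i$ runs over $1,\dots,M$ and $j$ runs over all other cells. When $M=1$ we call $E_1$ a **lattice tile**. Finally, we set
$$
\kappa_n=\Big(\frac2{n+2}\Big)^{1/n},\qquad \sigma_n(N)=\sqrt{1-(N+1)^{-2/n}}.
$$
Note that $2/3\le\kappa_n\le1$, that $\kappa_n\to1$, and that $\sigma_n$ is increasing.

### 1.4. Main results

**Theorem 1.1 (Area and number of faces).**

**(i) Clusters:** every cluster in $\mathbb R^n$ satisfies
$$
\kappa_n\beta_n\sum_i|E_i|^{(n-1)/n}\ \le\ \sigma_n(\mathcal N)\,P_{\rm in}+P_{\rm ex}. \tag{1.4}
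$$

**(ii) Periodic foams:** every periodic foam satisfies $\mathcal A\ge\kappa_n\beta_n/\sigma_n(\mathcal N)$. In particular, (1.1) holds.

**(iii) Mean number of faces:** every periodic foam with $\overline N<\infty$ satisfies
$$
\mathcal A\ \ge\ \Big(1-\frac1n\Big)\frac{\kappa_n\beta_n}{\max\{\sigma_n(n\overline N),\,1/2\}}.
$$

Let $\mathcal K(n)$ be the infimum of $\mathcal A$ over all periodic foams in $\mathbb R^n$, and put $\delta_n=5\sqrt{(\log n)/n}$.

**Theorem 1.2 (The number of faces in Kelvin's problem).** There is an absolute constant $n_0$ such that the following statements hold.

**(i) Lower bound:** if $n\ge20$, $0\le\delta\le1/10$ and $\mathcal A(\mathcal F)\le\sqrt2\,(1+\delta)\beta_n$, then
$$
\min\{\overline N(\mathcal F),\,\mathcal N(\mathcal F)\}\ \ge\ \frac{2^{n/2}e^{-\delta n}}{2n^2}.
$$

**(ii) Sharpness:** for $n\ge n_0$ there is a lattice tile $D\subset\mathbb R^n$, a finite union of polytopes, with $P(D)\le\sqrt2\,(1+\delta_n)\beta_n$ and at most $2^{n/2}e^{\delta_nn}$ neighbors.

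**(iii) Optimal foams:** if $n\ge n_0$ and $\mathcal A(\mathcal F)\le\mathcal K(n)+1$, then both $\overline N(\mathcal F)$ and $\mathcal N(\mathcal F)$ are at least $2^{\,n/2-O(\sqrt{n\log n})}$.

Let $\mathcal K(n,N)$ be the infimum of $\mathcal A$ over periodic foams in which every cell has at most $N$ neighbors.

**Theorem 1.3 (Kelvin's problem with $N$ faces).**

**(i) Order of magnitude:** there are absolute constants $c,C>0$ such that, for all $N\ge n^2$,
$$
c\,\max\Big\{\sqrt n,\frac n{\sqrt{\log N}}\Big\}\le\mathcal K(n,N)\le C\,\max\Big\{\sqrt n,\frac n{\sqrt{\log N}}\Big\}.
$$
The upper bound is achieved by convex lattice tiles.

**(ii) Constants:** if $n\to\infty$, $\log N/\log n\to\infty$ and $(\log N)/n\to0$, then
$$
\sqrt{\pi e}-o(1)\ \le\ \frac{\sqrt{\log N}}n\,\mathcal K(n,N)\ \le\ \sqrt{2\pi e\log2}+o(1).
$$
The two constants are $2.92\ldots$ and $3.44\ldots$

**Remark 1.4.** Since $\sigma_n(N)^2\le(2/n)\log(N+1)$, inequality (1.1) shows that a lattice tile $D$ with $N$ neighbors satisfies
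$$
N+1\ge\exp\Big(\frac{n\,\kappa_n^2\beta_n^2}{2P(D)^2}\Big).
$$
Thus every lattice tile of area $O(\sqrt n)$ has exponentially many neighbors. For large $n$, the spherical cubes of [KORW] and any least-area fundamental domain of $\mathbb Z^n$ have at least $e^{n/20}$.

### 1.5. The method and its sources

Gromov's proof of the isoperimetric inequality [MS] applies the divergence theorem to Knothe's map [Kn] from a set to the ball. If this is done in every cell, with maps $T_i$, then the face $\Sigma_{ij}$ contributes only the flux of $T_i-T_j$. This is the cancellation behind the paired calibrations of Lawlor–Morgan [LM] and Brakke [Br]. Calibrations were combined with Gromov's idea for the planar double bubble in [DLSW].

To gain from the cancellation we need $T_i$ and $T_j$ to be close on $\Sigma_{ij}$. The new step is to transport the faces as well as the cells. We diffuse each cell and each face into a density, and let $T_i$ transport a mixture of $E_i$ and its faces. Each face also receives a Knothe map $T_{ij}$ of its own. A face that carries a fraction $1/N$ of the mixture forces $T_i$ to have correlation at least $N^{-1/n}$ with $T_{ij}$. The same holds for $T_j$, and so $T_i$ is close to $T_j$.

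The correlation estimate (Lemma 2.1) is a version for the ball of Talagrand's transport inequality [Ta]. Its proof uses triangular maps and the arithmetic–geometric mean inequality in the manner of [Ri, BWO].

### 1.6. What is left open

We do not determine the constant in Theorem 1.3(ii), nor the order of $\mathcal K(n,N)$ for $N$ close to or below $n$. The results concern high dimensions, and (1.1) gives nothing new in $\mathbb R^3$. We neither prove nor use a lower bound on $\mathcal K(n)$ beyond the isoperimetric one. Accordingly, the sharpness in Theorem 1.2(ii) refers to the area level $\sqrt2\,\beta_n$. Finally, the tiles in Theorem 1.2(ii) need not be connected, although for the effective number $\mathcal N$ there are convex examples (Proposition 5.2).

### 1.7. Organization of the paper

Section 2 contains the estimate on triangular maps. Theorem 1.1 is proved for clusters in Section 3 and for foams in Section 4. Section 5 constructs tiles with few faces, and Section 6 proves Theorems 1.2 and 1.3. Appendix A recalls the construction of Knothe's map.

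## 2. Triangular maps onto the ball

Let $B$ be the open unit ball, and let $\gamma_t$ be the centered Gaussian density with covariance $t\,\mathrm{Id}$. Let $\mathcal G_t$ be the convex set of densities $\gamma_t*\mu$, where $\mu$ is a probability measure on $\mathbb R^n$.

A smooth map $T=(T^1,\dots,T^n)$ is **triangular** if each $T^k$ depends only on $x_1,\dots,x_k$ and $\partial_kT^k>0$. Compositions and inverses of triangular diffeomorphisms are triangular. The arithmetic–geometric mean inequality gives
$$
\operatorname{div}T\ge n\,(\det\nabla T)^{1/n}. \tag{2.1}
$$

Every $f\in\mathcal G_t$ has a **Knothe map** $T_f$. It is a triangular diffeomorphism from $\mathbb R^n$ onto $B$ with
$$
\det\nabla T_f=\omega_nf; \tag{2.2}
$$
see Appendix A. Thus $T_f$ sends $f\,dx$ to the uniform probability on $B$. In particular,
$$
\int|T_f|^2f=\frac n{n+2}. \tag{2.3}
$$

**Lemma 2.1.**

**(i)** If $f,g\in\mathcal G_t$ and $f\ge p\,g$ for some $p>0$, then
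$$
\int (T_f\cdot T_g)\,g\ \ge\ \frac n{n+2}\,p^{1/n}.
$$

**(ii)** If $f=\sum_jp_jg_j$ is a finite convex combination of densities $g_j\in\mathcal G_t$, and $c\ge0$, then
$$
\sum_jp_j\int|T_f-c\,T_{g_j}|^2g_j\ \le\ \frac n{n+2}\Big(1+c^2-2c\sum_jp_j^{1+1/n}\Big).
$$

*Proof.* The map $S=T_f\circ T_g^{-1}:B\to B$ is triangular. By (2.2),
$$
\det\nabla S=(f/g)\circ T_g^{-1}\ge p,
$$
so $\operatorname{div}S\ge np^{1/n}$. For $r<1$, integration by parts on the ball $B_r$ gives
$$
\int_{B_r}S(y)\cdot y\,dy=\int_{B_r}\frac{r^2-|y|^2}2\operatorname{div}S\,dy\ \ge\ np^{1/n}\int_{B_r}\frac{r^2-|y|^2}2\,dy .
$$
We let $r\to1$ and divide by $\omega_n$. Since $S$ is bounded, the left side tends to $\int(T_f\cdot T_g)\,g$. The right side tends to $np^{1/n}/(n+2)$. This proves (i).

For (ii) we expand the square. By (2.3), both $\sum_jp_j\int|T_f|^2g_j=\int|T_f|^2f$ and $\sum_jp_j\int|T_{g_j}|^2g_j$ equal $n/(n+2)$. Since $f\ge p_jg_j$, part (i) applies to each cross term. ∎

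## 3. The inequality for clusters (Proof of Theorem 1.1(i))

At a point of its reduced boundary, a set of finite perimeter blows up to a half-space [AFP, Theorem 3.59]. Hence no point lies in the reduced boundaries of three cells, and $\nu_{E_i}=-\nu_{E_j}$ on $\Sigma_{ij}$. We set
$$
\Sigma_i^{\rm ex}=\partial^*E_i\setminus\bigcup_{j\ne i}\Sigma_{ij},
$$
so that $P_{\rm ex}=\sum_i\mathcal H^{n-1}(\Sigma_i^{\rm ex})$.

A cell with $a_i=0$ contributes $P(E_i)\ge\beta_n|E_i|^{(n-1)/n}$ to $P_{\rm ex}$, and it affects neither $P_{\rm in}$ nor $\mathcal N$. We may therefore discard such cells and assume that $a_i>0$ for every $i$. Sums over $i,j$ run over ordered pairs of neighbors.

*Step one: We diffuse the cells and the faces.* Fix $t>0$ and put $\varepsilon=2/(n+2)$. Define
$$
h_i=\gamma_t*1_{E_i},\qquad g_{ij}=\frac{\gamma_t*(\mathcal H^{n-1}\llcorner\Sigma_{ij})}{a_{ij}},
$$
and
$$
f_i=\varepsilon\,\frac{h_i}{|E_i|}+(1-\varepsilon)\sum_j\frac{a_{ij}}{a_i}\,g_{ij}. \tag{3.1}
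$$
The densities $h_i/|E_i|$, $g_{ij}$ and $f_i$ belong to $\mathcal G_t$. Let $T_i$ and $T_{ij}$ be the Knothe maps of $f_i$ and $g_{ij}$. Since $g_{ij}=g_{ji}$, we have $T_{ij}=T_{ji}$.

*Step two: We prove that*
$$
\frac12\sum_{i,j}a_{ij}\int|T_i-T_j|\,g_{ij}\ \le\ \sigma_n(\mathcal N)\,P_{\rm in}. \tag{3.2}
$$
Set
$$
c_i=\varepsilon^{1+1/n}+(1-\varepsilon)^{1+1/n}\sum_j\Big(\frac{a_{ij}}{a_i}\Big)^{1+1/n},\qquad c=\frac1{P_{\rm in}}\sum_ia_ic_i\in(0,1].
$$
We apply Lemma 2.1(ii) to the mixture (3.1) and drop the nonnegative term that corresponds to $h_i$. Since $1-\varepsilon=n/(n+2)$, we obtain
$$
\sum_ja_{ij}\int|T_i-c\,T_{ij}|^2g_{ij}\le a_i\,(1+c^2-2c\,c_i).
$$
Summing over $i$ gives
$$
\sum_{i,j}a_{ij}\int|T_i-c\,T_{ij}|^2g_{ij}\le(1-c^2)\,P_{\rm in}. \tag{3.3}
$$

By (1.2) and the convexity of $x^{-1/n}$,
$$
c=\varepsilon\Big(\frac1\varepsilon\Big)^{-1/n}+(1-\varepsilon)\Big(\frac{\mathcal N}{1-\varepsilon}\Big)^{-1/n}\ \ge\ (1+\mathcal N)^{-1/n}.
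$$
Hence $1-c^2\le\sigma_n(\mathcal N)^2$.

Because $T_{ij}=T_{ji}$, we have
$$
|T_i-T_j|\le|T_i-c\,T_{ij}|+|T_j-c\,T_{ji}|.
$$
By symmetry, the left side of (3.2) is therefore at most $\sum_{i,j}a_{ij}\int|T_i-c\,T_{ij}|\,g_{ij}$. The Cauchy–Schwarz inequality and (3.3) now give (3.2).

*Step three: We prove that*
$$
\kappa_n\beta_n\,|E_i|^{-1/n}\int h_i^{1+1/n}\ \le\ -\int T_i\cdot\nabla h_i. \tag{3.4}
$$
By (2.1), (2.2) and the inequality $f_i\ge\varepsilon h_i/|E_i|$,
$$
\operatorname{div}T_i\ge n(\omega_nf_i)^{1/n}\ge\kappa_n\beta_n\,|E_i|^{-1/n}h_i^{1/n}.
$$
Let $\chi_R$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $B_R$, supported in $B_{2R}$, and with $|\nabla\chi_R|\le2/R$. Then
$$
\int\chi_Rh_i\operatorname{div}T_i=-\int\chi_R\,T_i\cdot\nabla h_i-\int h_i\,T_i\cdot\nabla\chi_R .
$$
Here $|T_i|\le1$, and both $h_i$ and $\nabla h_i$ are integrable. Letting $R\to\infty$, with Fatou's lemma on the left, gives (3.4).

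*Step four: We conclude.* By the Gauss–Green formula,
$$
-\nabla h_i=\sum_jV_{ij}+V_i^{\rm ex},
$$
where
$$
V_{ij}=\gamma_t*(\nu_{E_i}\mathcal H^{n-1}\llcorner\Sigma_{ij}),\qquad V_i^{\rm ex}=\gamma_t*(\nu_{E_i}\mathcal H^{n-1}\llcorner\Sigma_i^{\rm ex}).
$$
These fields satisfy $V_{ij}=-V_{ji}$, $|V_{ij}|\le a_{ij}g_{ij}$ and $\sum_i\int|V_i^{\rm ex}|\le P_{\rm ex}$. Adding (3.4) over $i$ and using (3.2), we find
$$
\begin{aligned}
\kappa_n\beta_n\sum_i|E_i|^{-1/n}\int h_i^{1+1/n}
&\le\frac12\sum_{i,j}\int(T_i-T_j)\cdot V_{ij}+P_{\rm ex}\\
&\le\sigma_n(\mathcal N)\,P_{\rm in}+P_{\rm ex}.
\end{aligned}
$$
The last expression does not depend on $t$. As $t\to0$ we have $h_i\to1_{E_i}$ in $L^1$ with $0\le h_i\le1$, and so $\int h_i^{1+1/n}\to|E_i|$. This proves (1.4). ∎

## 4. From clusters to foams (Proof of Theorem 1.1(ii) and (iii))

Let $\mathcal F$ be a periodic foam. For $1\le i,j\le M$ and $z\in\Lambda$ with $(j,z)\ne(i,0)$, put
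$$
a(i,j,z)=\mathcal H^{n-1}\big(\partial^*E_i\cap\partial^*(E_j+z)\big),
$$
and set $a(i,i,0)=0$.

By periodicity, the cells have finite total perimeter in every bounded set. The structure theorem for Caccioppoli partitions [AFP, Theorem 4.17] then says that $\mathcal H^{n-1}$-almost every point of $\partial^*E_i$ lies in the reduced boundary of exactly one other cell. Thus
$$
\sum_{j,z}a(i,j,z)=P(E_i),\qquad a(i,j,z)=a(j,i,-z). \tag{4.1}
$$

*Step one: We take large clusters in the foam.* Fix a nonempty set $J\subset\{1,\dots,M\}$ and let $Q_L=\Lambda\cap B_L$. Consider the cluster
$$
\mathcal E_L=\{E_i+z:\ i\in J,\ z\in Q_L\}.
$$
For each $z\in\Lambda$, the ratio $\theta_L(z)=\#(Q_L\cap(Q_L-z))/\#Q_L$ lies in $[0,1]$ and tends to $1$ as $L\to\infty$. By (4.1) and dominated convergence,
$$
\begin{aligned}
\frac{P_{\rm in}(\mathcal E_L)}{\#Q_L}&\to I_J:=\sum_{i,j\in J}\sum_za(i,j,z),\\
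\frac{P_{\rm ex}(\mathcal E_L)}{\#Q_L}&\to X_J:=\sum_{i\in J,\,j\notin J}\sum_za(i,j,z).
\end{aligned}
$$
Again by (4.1), we have $I_J+X_J=\sum_{i\in J}P(E_i)$ and $X_J\le\sum_{j\notin J}P(E_j)$. Therefore
$$
I_J+2X_J\le M\mathcal A. \tag{4.2}
$$

*Step two: We prove (ii).* Take $J=\{1,\dots,M\}$, so that $I_J=M\mathcal A$ and $X_J=0$. The inner area of a cell of $\mathcal E_L$ is at most its perimeter. Hence
$$
\mathcal N(\mathcal E_L)^{-1/n}\,\frac{P_{\rm in}(\mathcal E_L)}{\#Q_L}\ \ge\ \sum_{i,j,z}\theta_L(z)\,a(i,j,z)\Big(\frac{a(i,j,z)}{P(E_i)}\Big)^{1/n}.
$$
The right side tends to $M\mathcal A\,\mathcal N(\mathcal F)^{-1/n}$, and so $\limsup_L\mathcal N(\mathcal E_L)\le\mathcal N(\mathcal F)$. We apply (1.4) to $\mathcal E_L$, divide by $M\,\#Q_L$, and let $L\to\infty$. This gives (ii). The bound (1.3) also holds for foams, and (1.1) follows.

*Step three: We prove (iii).* Take $J=\{i:N_i\le n\overline N\}$. By Markov's inequality, $\#J\ge(1-1/n)M$. By (1.3), $\mathcal N(\mathcal E_L)\le n\overline N$. Passing to the limit in (1.4) and using (4.2), we obtain
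$$
\kappa_n\beta_n\,\#J\le\sigma_n(n\overline N)\,I_J+X_J\le\max\{\sigma_n(n\overline N),\,1/2\}\,M\mathcal A .
$$
This is (iii). ∎

## 5. Lattice tiles with few faces

Let $\Lambda$ be a lattice of covolume one with Voronoi cell $V$. For $v\in\Lambda\setminus\{0\}$ we put $F_v=V\cap(V+v)$ and $A_v=\mathcal H^{n-1}(F_v)$. The vectors with $A_v>0$ are the **facet vectors**. Decomposing $V$ into cones over its facets gives
$$
\sum_v|v|\,A_v=2n. \tag{5.1}
$$

We first show that an unwanted facet can be replaced by a stack of thin layers.

**Lemma 5.1.** Let $S=-S\subset\Lambda\setminus\{0\}$. Suppose that each facet vector $v$ is a sum of $\ell(v)=\ell(-v)$ elements of $S$. Then for every $\eta>0$ there is a lattice tile $D$ for $\Lambda$, a finite union of polytopes, whose neighbors are among the sets $D+s$ with $s\in S$, and such that
$$
P(D)\le\sum_v\ell(v)A_v+\eta .
$$

*Proof.* We define a function $u:\mathbb R^n\to\Lambda$, up to null sets, with $u(x+z)=u(x)+z$ for $z\in\Lambda$. It suffices to define $u$ on $V$.

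Select one vector $v$ from each pair of opposite facet vectors, and write $v=s_1+\dots+s_\ell$ with $\ell=\ell(v)$. Choose a point $x_v$ in the relative interior of $F_v$. For small $\tau>0$, consider
$$
C_k=\operatorname{conv}\big(F_v\cup\{(1-k\tau)x_v\}\big),\qquad 0\le k\le\ell-1 .
$$
Here $C_0=F_v$, and the other $C_k$ are nested pyramids inside the cone $\operatorname{conv}(F_v\cup\{0\})$. Their lateral surfaces meet one another, and the boundary of this cone, only along the relative boundary of $F_v$. The cones belonging to different facets have disjoint interiors. We set
$$
u=v-s_1-\dots-s_k\quad\text{on } C_k\setminus C_{k-1},\qquad 1\le k\le\ell-1,
$$
and $u=0$ on the rest of $V$.

The vector $-v$ was not selected, so $u=v$ just outside $F_v$. Thus $u$ jumps by $\pm s_1$ across $F_v$, and by $\pm s_{k+1}$ across the lateral surface of $C_k$. Up to translation and $\mathcal H^{n-1}$-null sets, there are no other jumps. As $\tau\to0$, each lateral area tends to $A_v$. The area of the jump set in one period therefore tends to $\frac12\sum_v\ell(v)A_v$.

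The set $D=\{u=0\}$ tiles by $\Lambda$, since $D+z=\{u=z\}$. Its neighbors are as claimed. Its perimeter is twice the area of the jump set in one period, so a small $\tau$ gives the result. ∎

We now use two facts about a random lattice $\Lambda$ of covolume one, chosen from the Haar–Siegel probability measure.

- **Siegel's formula** [Si]. If $\phi$ is Riemann integrable with compact support, then $\mathbb E\sum_{v\in\Lambda\setminus\{0\}}\phi(v)=\int\phi$.
- **The covering theorem of Ordentlich, Regev and Weiss** [ORW, Theorem 1.2]. There is an absolute constant $C$ such that, for large $n$, the covering radius $r$ of $\Lambda$ satisfies $\omega_nr^n\le Cn^2$ with probability at least $3/4$.

The area estimate for $V$ in the next proposition is a routine first moment computation, and we claim no novelty for it. What we need in addition is to know which facets carry the area.

**Proposition 5.2.** For large $n$ there is a lattice of covolume one with the following properties.

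**(i)** Its Voronoi cell $V$ satisfies $P(V)\le\sqrt2(1+\delta_n)\beta_n$, and the Voronoi foam has $\mathcal N\le2^{n/2}e^{\delta_nn}$.

**(ii)** It has a polyhedral lattice tile $D$ with $P(D)\le\sqrt2(1+\delta_n)\beta_n$ and at most $2^{n/2}e^{\delta_nn}$ neighbors.

*Proof.* Write $\delta=\delta_n$ and define $\rho$ by $\omega_n\rho^n=n^3$. Call a vector $v$ *regular* if
$$
\Big|\frac{|v|^2}{2\rho^2}-1\Big|\le\delta,
$$
and *irregular* otherwise. All estimates below hold for large $n$.

*Step one: We choose the lattice.* Put
$$
\phi(v)=\omega_{n-1}\,(\rho^2-|v|^2/4)_+^{(n-1)/2}.
$$
If $|v|=2\rho\sin\alpha$ with $0\le\alpha\le\pi/2$, then $v$ is irregular exactly when $|\cos2\alpha|>\delta$. In that case
$$
(\sin2\alpha)^{n-1}\le e^{-\delta^2(n-1)/2}\le n^{-12}.
$$
Since $\omega_{n-1}/(\omega_n\rho)\to\sqrt e<2$, polar coordinates give
$$
\int_{\rm irregular}\phi=2n\,\omega_n\omega_{n-1}\rho^{2n-1}\int_{\{|\cos2\alpha|>\delta\}}(\sin2\alpha)^{n-1}\cos\alpha\,d\alpha\ \le\ 4n^7\cdot n^{-12}.
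$$
Moreover, the set of regular vectors has volume at most $n^3(2(1+\delta))^{n/2}$.

By the two facts above and Markov's inequality, each of the following events has probability at least $3/4$:
$$
V\subset\overline B_\rho,\qquad \sum_{v\in\Lambda\setminus\{0\}\ \rm irregular}\phi(v)\le n^{-4},\qquad N_{\rm reg}\le4n^3(2(1+\delta))^{n/2}. \tag{5.2}
$$
Here $N_{\rm reg}$ is the number of regular vectors in $\Lambda$. We fix a lattice for which all three events occur.

*Step two: We prove (i).* The set $F_v$ lies in the intersection of $\overline B_\rho$ with a hyperplane at distance $|v|/2$ from the origin, so $A_v\le\phi(v)$. By (5.1), (5.2) and $n/\rho\le\beta_n$,
$$
\sum_{v\ \rm regular}A_v\le\frac{2n}{\rho\sqrt{2(1-\delta)}}\le\frac{\sqrt2\,\beta_n}{\sqrt{1-\delta}},\qquad \sum_{v\ \rm irregular}A_v\le n^{-4}. \tag{5.3}
$$
This gives the bound on $P(V)$.

Since $P(V)\ge1$, the regular facets carry at least a fraction $1-n^{-4}$ of the area. By (1.2) and convexity,
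$$
\mathcal N^{-1/n}\ge(1-n^{-4})^{1+1/n}N_{\rm reg}^{-1/n}.
$$
Hence $\mathcal N\le2N_{\rm reg}\le2^{n/2}e^{\delta n}$.

*Step three: We find a small generating set.* All facet vectors lie in $\Lambda\cap\overline B_{2\rho}$. Let $S_0$ be a maximal subset of $\Lambda\cap\overline B_{2\rho}$ whose subset sums are all distinct.

Any $m$ elements of $S_0$ produce $2^m$ lattice points in $\overline B_{2m\rho}$. The Voronoi cells of these points have disjoint interiors and lie in $\overline B_{(2m+1)\rho}$. Therefore
$$
2^m\le n^3(2m+1)^n.
$$
This fails for $m=n^2$, so $\#S_0<n^2$.

Now let $v\notin S_0$ be a facet vector. By maximality, two distinct subsets of $S_0\cup\{v\}$ have the same sum, and exactly one of them contains $v$. Thus every facet vector is a sum of at most $n^2$ elements of $S_0\cup(-S_0)$.

*Step four: We prove (ii).* Let $S$ consist of $S_0\cup(-S_0)$ and the regular vectors of $\Lambda$. We apply Lemma 5.1 with $\eta=n^{-2}$, taking $\ell(v)=1$ for regular $v$ and $\ell(v)\le n^2$ otherwise. By (5.3),
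$$
P(D)\le\frac{\sqrt2\,\beta_n}{\sqrt{1-\delta}}+\frac2{n^2}\le\sqrt2\,(1+\delta)\beta_n .
$$
By (5.2), the number of neighbors is at most $N_{\rm reg}+2n^2\le2^{n/2}e^{\delta n}$. ∎

## 6. Kelvin's problem (Proof of Theorems 1.2 and 1.3)

*Proof of Theorem 1.2.* We begin with (i). We may assume that $\overline N<\infty$ when bounding $\overline N$. Theorem 1.1(iii) gives
$$
\max\{\sigma_n(n\overline N),\,1/2\}\ \ge\ \frac{(1-1/n)\,\kappa_n}{\sqrt2\,(1+\delta)}.
$$
For $n\ge20$ we have $(1-1/n)\kappa_n>0.84$, so the right side exceeds $1/2$. Therefore
$$
\sigma_n(n\overline N)^2\ge\frac{1-x}2,\qquad x=2\delta+\frac2n\log\frac{n+2}2+\frac2n .
$$
It follows that $(n\overline N+1)^{-2/n}\le(1+x)/2\le e^x/2$. Since $\overline N\ge1$,
$$
(n+1)\overline N\ \ge\ n\overline N+1\ \ge\ \frac{2}{e(n+2)}\,2^{n/2}e^{-\delta n}.
$$
The bound on $\overline N$ follows from $e(n+1)(n+2)\le4n^2$. The same computation, starting from Theorem 1.1(ii), gives
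$$
2\mathcal N\ge\mathcal N+1\ge\frac2{n+2}\,2^{n/2}e^{-\delta n}.
$$
This proves (i).

Statement (ii) is Proposition 5.2(ii). It implies that, for large $n$,
$$
\mathcal K(n)+1\le\sqrt2\,(1+2\delta_n)\beta_n .
$$
Statement (iii) then follows from (i) with $\delta=2\delta_n$. ∎

*Proof of Theorem 1.3.* Since $\sigma_n(N)^2\le\min\{1,(2/n)\log(N+1)\}$, inequality (1.1) gives
$$
\mathcal K(n,N)\ \ge\ \kappa_n\beta_n\max\Big\{1,\sqrt{\frac n{2\log(N+1)}}\Big\}.
$$
Together with $\kappa_n\to1$ and $\beta_n\sim\sqrt{2\pi en}$, this proves the lower bounds in (i) and (ii).

For the upper bounds we take Cartesian products. A product of polyhedral lattice tiles of unit volume is again a lattice tile. Its perimeter is the sum of the perimeters of the factors, and its number of neighbors is the sum of their numbers of neighbors. Given $1\le k\le n$, we split $\mathbb R^n$ into $\lfloor n/k\rfloor$ factors of dimension $k$ and at most one factor of smaller dimension.

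For (i), in each factor of dimension $d$ we use the Voronoi cell of Proposition 5.2(i) if $d\ge n_0$, and the unit cube otherwise. This cell has perimeter at most $C\sqrt d$. By Minkowski's classical bound for Voronoi cells, it has at most $2(2^d-1)$ facets. Choose
$$
k=\min\big\{n,\ \max\{1,\lfloor\log_2(N/2n)\rfloor\}\big\}.
$$
The product is convex. It has $2n\le N$ neighbors if $k=1$, and at most $n2^{k+1}\le N$ neighbors otherwise. Its perimeter is at most $2Cn/\sqrt k$. Since $N\ge n^2$, we have $k\ge\min\{n,\frac16\log_2N\}$, which proves (i).

For (ii), fix $0<\eta<1$ and take $k=\lfloor(2-\eta)\log_2N\rfloor$. Then $k\to\infty$ and $k=o(n)$. We now use the tiles of Proposition 5.2(ii), with the unit cube in dimensions below $n_0$. The product has at most
$$
n\,2^{k/2+o(k)}\le N
$$
neighbors for large $n$, because $\log n=o(\log N)$. Its perimeter is at most
$$
\frac nk\,(\sqrt2+o(1))\,\beta_k+C\sqrt k=(1+o(1))\,n\sqrt{\frac{4\pi e\log2}{(2-\eta)\log N}} .
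$$
Letting $\eta\to0$ completes the proof. ∎

## Appendix A. Knothe's map for diffused measures

Let $f=\gamma_t*\mu$. Let $f^{(k)}$ be the marginal density of $(x_1,\dots,x_k)$, with $f^{(0)}=1$. Each $f^{(k)}$ is a Gaussian convolution, so it is smooth and positive. Define
$$
\Psi_f^k(x)=\frac1{f^{(k-1)}(x_1,\dots,x_{k-1})}\int_{-\infty}^{x_k}f^{(k)}(x_1,\dots,x_{k-1},s)\,ds .
$$
The integral is the convolution of a marginal of $\mu$ with a kernel whose derivatives are all bounded. Hence $\Psi_f^k$ is smooth. It increases from $0$ to $1$ in the variable $x_k$, with derivative $f^{(k)}/f^{(k-1)}>0$. Thus $\Psi_f$ is a triangular diffeomorphism from $\mathbb R^n$ onto $(0,1)^n$, and $\det\nabla\Psi_f=f$.

We apply the same definition to the uniform probability on $B$. Its $k$-th marginal is a constant multiple of $(1-y_1^2-\dots-y_k^2)^{(n-k)/2}$. The $k$-th component of the resulting map $\Psi_B$ is therefore a smooth function, with positive derivative, of
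$$
\frac{y_k}{\sqrt{1-y_1^2-\dots-y_{k-1}^2}}\in(-1,1).
$$
So $\Psi_B$ is a triangular diffeomorphism from $B$ onto $(0,1)^n$ with determinant $1/\omega_n$. The map $T_f=\Psi_B^{-1}\circ\Psi_f$ has the properties stated in Section 2.
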